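\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Var}{\mathrm{Var}}

\begin{document}
\title{Optimal tail bounds via size biased couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{{\em Mathematics Subject Classification}: Primary 60E15; Secondary 60C05.}
\footnotetext{{\em Keywords}: Concentration inequalities, size biased couplings, extremal distributions, Stein's method.}}

\begin{abstract}
Suppose that a nonnegative random variable $Y$, with mean $\mu$ and variance at most $\sigma^2$, can be coupled to its size biased version $Y^s$ so that $Y^s\le Y+C$. For all values of $\mu,\sigma,C$ and every threshold on either side of the mean, we determine the largest possible tail probability of $Y$ and construct a distribution attaining it. One consequence is the inequality
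\[
P(Y\ge x)\le \left(1+\frac{x-\mu}{\sqrt{Cx}}\right)^{-1}\left(\frac{\mu}{x}\right)^{x/C}e^{(x-\mu)/C}\quad\mbox{for all $x>\mu$.}
\]
In the Gaussian regime the bounds of Ghosh and Goldstein and of Arratia and Baxendale are of order $e^{-z^2/2}$, where $z=|x-\mu|/\sqrt{C\mu}$, and the optimal bound gains a factor of order $\sigma^2/(C\mu z)$. We also find the optimal tail bounds for the $(C,p)$-bounded couplings of Cook, Goldstein and Johnson, and sharpen their Bennett type upper tail inequality.
\end{abstract}

\section{Introduction}
If weighting a distribution by size moves it only a little, then the distribution cannot have much mass far from its mean. This principle is useful because, for many sums of dependent variables, the couplings developed for Stein's method \cite{GR} show directly how far the distribution moves. Our aim is to find exactly how much concentration such a coupling implies.

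Given $Y\ge 0$ with mean $\mu\in(0,\infty)$, we write $Y^s$ for a variable with the $Y$ size biased distribution, so that $E[Yf(Y)]=\mu Ef(Y^s)$ for all measurable $f\ge 0$. When the two variables are coupled so that $Y^s\le Y+C$, the choice $f(y)=y$ gives
\begin{equation}\label{var}
\Var(Y)=\mu E(Y^s-Y)\le C\mu .
\end{equation}
Ghosh and Goldstein \cite{GG} discovered that bounded couplings also control the tails. With $\sigma^2=\Var(Y)$, $A=C\mu/\sigma^2$ and $B=C/(2\sigma)$, they proved that if $|Y^s-Y|\le C$ then for $t>0$
\begin{equation}\label{GG}
P\left(\frac{Y-\mu}{\sigma}\le -t\right)\le \exp\left(-\frac{t^2}{2A}\right)
\quad\mbox{and}\quad
P\left(\frac{Y-\mu}{\sigma}\ge t\right)\le \exp\left(-\frac{t^2}{2(A+Bt)}\right),
\end{equation}
assuming $Y^s\ge Y$ for the first bound and an exponential moment for the second. Arratia and Baxendale \cite{AB} showed that $Y^s\le Y+C$ is enough. They replaced the bounds (\ref{GG}) at the threshold $x=\mu\pm\sigma t$ by the smaller quantity
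\begin{equation}\label{chernoff}
e^{-I(x,\mu)},\quad\mbox{where}\quad I(x,\mu)=\frac1C\left(x\log\frac{x}{\mu}-x+\mu\right),
\end{equation}
and with $k=\lfloor |x-\mu|/C\rfloor$ they also obtained the product bounds
\begin{equation}\label{product}
P(Y\ge x)\le\prod_{j=0}^k\frac{\mu}{x-jC}\quad\mbox{for $x>\mu$},\qquad
P(Y\le x)\le\prod_{j=1}^k\frac{x+jC}{\mu}\quad\mbox{for $0\le x<\mu$.}
\end{equation}

The optimal bound involves products of all lengths. For $\lambda>0$ and $x\ge0$ with $x\ne\lambda$, let $w_0(x,\lambda)=1$, and for $k\ge1$ let
\begin{equation}\label{weights}
w_k(x,\lambda)=\begin{cases}
\displaystyle\left(1-\frac{\lambda}{x}\right)\prod_{j=0}^{k-1}\frac{(x-jC)_+}{\lambda}&\mbox{if $x>\lambda$,}\\[3ex]
\displaystyle\left(1-\frac{x}{\lambda}\right)\prod_{j=1}^{k}\frac{\lambda}{x+jC}&\mbox{if $x<\lambda$,}
\end{cases}
\qquad\mbox{and}\qquad S(x,\lambda)=\sum_{k\ge0}w_k(x,\lambda).
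\end{equation}

\begin{theorem}\label{thm:main}
Let $\mu,\sigma,C>0$, and let $Y$ be a nonnegative random variable with mean $\mu$ and variance at most $\sigma^2$ which has a size biased coupling satisfying $Y^s\le Y+C$ almost surely. For $x\ge 0$ with $x\ne\mu$, set $d=|x-\mu|$, and let $q=P(Y\ge x)$ if $x>\mu$ and $q=P(Y\le x)$ if $x<\mu$. Then
\begin{equation}\label{main}
q\ \le\ \Psi:=\inf_{a>0}\frac{\sigma^2+a^2}{\sum_{k\ge0}w_k(x,\mu)\,(d+a-kC)_+^2}\ \le\ \frac{1}{S(x,\mu)}.
\end{equation}
For every choice of $\mu,\sigma,C$ and $x$ there is a variable $Y$ satisfying these hypotheses, with $Y\le Y^s\le Y+C$, for which $q=\Psi$. If no restriction is placed on the variance, the maximum of $q$ is $1/S(x,\mu)$.
\end{theorem}

The extremal variables have monotone couplings and finite exponential moments, so (\ref{main}) is also optimal under the hypotheses of \cite{GG}. Being attained, $\Psi$ is never larger than any of (\ref{GG}), (\ref{chernoff}) and (\ref{product}). For instance, when $C=1$, $\mu=10$ and $x=20$, those three bounds are $0.0357$, $0.0210$ and $0.0149$, while $1/S=0.00373$, close to the Poisson tail probability $0.00345$. If in addition $\sigma^2=2.5$, then $\Psi=0.00151$. In this connection note that $\sigma$ cancels from (\ref{GG}) when these bounds are written in terms of $x$, so they do not benefit from a small variance.

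The following corollary gives bounds in closed form.

\begin{corollary}\label{cor:explicit}
Let $Y\ge0$ have mean $\mu\in(0,\infty)$ and a size biased coupling with $Y^s\le Y+C$. Then
\begin{align}
P(Y\ge x)&\le\left(1+\frac{x-\mu}{\sqrt{Cx}}\right)^{-1}e^{-I(x,\mu)}&&\mbox{for $x>\mu$,}\label{up}\\
P(Y\le x)&\le\left(1+\frac{x}{\mu}\,\frac{\mu-x}{\sqrt{2C(x+C)}}\right)^{-1}e^{-I(x,\mu)}&&\mbox{for $0\le x<\mu$.}\label{low}
\end{align}
If $x/C$ is an integer and $N$ is Poisson with mean $\mu/C$, then in both cases the tail probability $q$ satisfies
\begin{equation}\label{point}
q\le\frac{\max(x,\mu)}{|x-\mu|}\,P(CN=x).
\end{equation}
\end{corollary}

The variable attaining $\Psi$ has variance $\min(\sigma^2,v)$, where $v$ is given in (\ref{v}) and satisfies $v\ge C\mu(1-1/S-C/\mu)$. Thus $\Psi$ remains optimal when the variance is prescribed exactly, unless $\sigma^2$ lies in the interval $(v,C\mu]$. For variances in that interval, Proposition \ref{prop:exact} gives the exact maximum when $x/C$ is an integer. We do not determine it for other $x$.

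Several ideas used here come from earlier work. The bounds (\ref{product}) are proved in \cite{AB} by iterating $xP(Y\ge x)\le E[Y;Y\ge x]\le\mu P(Y\ge x-C)$ and its lower tail counterpart. We begin from the same relations, but retain at each step the contribution of the levels already visited, which is what makes the iteration exact. The parameter $a$ in (\ref{main}) comes from the usual proof of Cantelli's inequality, which is recovered by keeping only the term $k=0$; a different combination of Cantelli's inequality with the iteration appears in \cite[Section 2]{AB}. Cook, Goldstein and Johnson \cite{CGJ} extended (\ref{chernoff}) to couplings that are bounded only with some probability, and we return to their results in Section \ref{sec:unbounded}.

Factors like the one in (\ref{up}) are known for independent sums and martingales from the work of Talagrand \cite{Tal}, Bentkus \cite{Ben} and Pinelis \cite{Pin}, among others. For integer valued $Y$ and $C=1$, Daly \cite{Daly} proved that $Y$ is dominated by the Poisson distribution in the convex order. For integer $x$ the variable attaining $1/S$ is itself integer valued, so no tail bound deduced from that ordering can be smaller than $1/S$. Tail comparisons for other transformations arising in Stein's method are given in \cite{EV} and \cite{JP}.

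Inequality (\ref{main}) is proved in Section \ref{sec:main}, and the extremal couplings are built in Section \ref{sec:construction}. Section \ref{sec:bounded} contains the proof of Corollary \ref{cor:explicit}, the Gaussian regime and some examples. Section \ref{sec:unbounded} treats unbounded couplings.

\section{Proof of the main inequality}\label{sec:main}
Dividing $Y,Y^s,x,\lambda,\mu,\sigma,a$ and $C$ by a common constant changes neither the weights nor $\Psi$, so in this section and the next the proofs are written for $C=1$. Let $w_k=w_k(x,\lambda)$, $S=S(x,\lambda)$ and $S_k=w_0+\cdots+w_k$.

Suppose $x>\lambda$ and let $n=\lceil x\rceil$. Then $w_k=0$ for $k>n$, and
\begin{equation}\label{recup}
xw_0=\lambda(w_0+w_1),\qquad (x-j)w_j=\lambda w_{j+1}\quad\mbox{for $1\le j<n$.}
\end{equation}
Adding these relations and summing by parts gives
\begin{equation}\label{idup}
\lambda S_{k+1}=\sum_{j=0}^k(x-j)w_j=(x-k)S_k+\sum_{j=0}^{k-1}S_j\quad\mbox{for $0\le k<n$.}
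\end{equation}
If instead $x<\lambda$, then
\begin{equation}\label{reclow}
xw_0+(x+1)w_1=\lambda w_0,\qquad (x+j+1)w_{j+1}=\lambda w_j\quad\mbox{for $j\ge1$,}
\end{equation}
and in the same way
\begin{equation}\label{idlow}
\lambda S_k=\sum_{j=0}^{k+1}(x+j)w_j=(x+k+1)S_{k+1}-\sum_{j=0}^kS_j\quad\mbox{for $k\ge0$.}
\end{equation}

The next lemma shows that mass in a tail forces a definite amount of mass at each further level. The freedom to take $\lambda\ne EY$ will be used in Section \ref{sec:unbounded}.

\begin{lemma}\label{lem:compare}
Let $Y$ be nonnegative with finite mean.
\begin{enumerate}
\item[(i)] If $x>\lambda$ and
\begin{equation}\label{U}
E[Y;Y\ge y]\le\lambda P(Y\ge y-1)\quad\mbox{for all $y$,}
\end{equation}
then $P(Y\ge x-k)\ge S_kP(Y\ge x)$ for all $k\ge0$, and $EY\ge\lambda SP(Y\ge x)$.
\item[(ii)] If $0\le x<\lambda$ and
\begin{equation}\label{L}
E[Y;Y\le y+1]\ge\lambda P(Y\le y)\quad\mbox{for all $y$,}
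\end{equation}
then $P(Y\le x+k)\ge S_kP(Y\le x)$ for all $k\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) let $G_k=P(Y\ge x-k)$. Suppose that $k<n$ and that $G_j\ge S_jG_0$ for all $j\le k$, as is true for $k=0$. On the event $\{Y\ge x-k\}$ we have $Y\ge x-k+\sum_{j=0}^{k-1}1(Y\ge x-j)$. Hence, by (\ref{U}) and (\ref{idup}),
\[
\lambda G_{k+1}\ge E[Y;Y\ge x-k]\ge(x-k)G_k+\sum_{j=0}^{k-1}G_j\ge\lambda S_{k+1}G_0,
\]
where the last step uses $x-k>0$. By induction $G_k\ge S_kG_0$ for $k\le n$. This extends to $k>n$, since there $G_k\ge G_n$ and $S_k=S_n=S$. The display with $k=n-1$ also shows that $EY\ge\lambda SG_0$.

For (ii) let $F_k=P(Y\le x+k)$, and suppose $F_j\ge S_jF_0$ for all $j\le k$. On $\{Y\le x+k+1\}$ we have $Y\le x+k+1-\sum_{j=0}^k1(Y\le x+j)$. So (\ref{L}) at $y=x+k$, followed by (\ref{idlow}), gives
\[
(x+k+1)F_{k+1}\ge\lambda F_k+\sum_{j=0}^kF_j\ge\Big(\lambda S_k+\sum_{j=0}^kS_j\Big)F_0=(x+k+1)S_{k+1}F_0,
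\]
which completes the induction.
\end{proof}

\begin{proof}[Proof of (\ref{main})]
With $\lambda=\mu=EY$, each of (\ref{U}) and (\ref{L}) says precisely that $Y^s$ is stochastically dominated by $Y+1$, so both hold. Let $\epsilon$ be the sign of $x-\mu$ and let $Z=\epsilon(Y-\mu)$. For either tail, Lemma \ref{lem:compare} gives
\[
P(Z\ge d-k)\ge qS_k\quad\mbox{for all $k\ge0$.}
\]
Fix $a>0$. The sequence $b_k=(d+a-k)_+^2$ is nonincreasing and eventually zero, and
\[
(Z+a)^2\ge\sum_{k\ge0}(b_k-b_{k+1})1(Z\ge d-k).
\]
As $EZ=0$ and $EZ^2\le\sigma^2$, taking expectations yields
\[
\sigma^2+a^2\ge q\sum_{k\ge0}(b_k-b_{k+1})S_k=q\sum_{k\ge0}w_kb_k .
\]
Thus $q\le\Psi$. Finally, $a^{-2}\sum_kw_kb_k\to S$ as $a\to\infty$ by dominated convergence, so $\Psi\le1/S$.
\end{proof}

\section{Construction of the extremal couplings}\label{sec:construction}
Throughout this section $\lambda=\mu$. We first normalize the weights to obtain a distribution attaining $1/S$, and then reduce its variance by truncation. With $n=\lceil x/C\rceil$ let
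\begin{equation}\label{v}
v=\begin{cases}C\mu-\mu\big(C+(nC-x)w_n\big)/S&\mbox{if $x>\mu$,}\\ C\mu-Cx/S&\mbox{if $x<\mu$.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:W}
Let $P(K=k)=w_k/S$ for $k\ge0$, and set $W=(x-KC)_+$ if $x>\mu$ and $W=x+KC$ if $x<\mu$. Then $W$ has mean $\mu$, variance $v$ and tail probability $q=1/S$, and it has a size biased coupling with $W\le W^s\le W+C$.
\end{lemma}

\begin{proof}
The tail event is $\{K=0\}$, so $q=1/S$. Taking $k=n-1$ in (\ref{idup}), or letting $k\to\infty$ in (\ref{idlow}), shows that $EW=\mu$.

When $x>\mu$, let $W^s=x$ if $K=0$ and $W^s=x-K+1$ otherwise. When $x<\mu$, let $W^s=W+1$, except that on $\{K=0\}$ we put $W^s=x$ with conditional probability $x/\mu$. By (\ref{recup}) and (\ref{reclow}) respectively, $P(W^s=y)=yP(W=y)/\mu$ for all $y$.

In the first case $W^s-W$ equals $0$ if $K=0$, equals $x-n+1\in(0,1]$ if $K=n$, and equals $1$ otherwise. In the second it equals $0$ with probability $x/(\mu S)$, and $1$ otherwise. Now (\ref{var}) gives $\Var(W)=v$.
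\end{proof}

For $x>\mu$, Chebyshev's inequality and (\ref{var}) give $w_n/S=P(W=0)\le C/\mu$. Hence in both cases $v\ge C\mu(1-1/S-C/\mu)$, as claimed in the Introduction.

\begin{proof}[Proof of optimality in Theorem \ref{thm:main}]
Lemma \ref{lem:W} and (\ref{main}) prove the last claim of the theorem, and show that $W$ attains $\Psi=1/S$ when $\sigma^2\ge v$. So assume $\sigma^2<v$.

Take $a\in(0,\mu]$ if $x>\mu$ and $a\in(0,\infty)$ if $x<\mu$. With $\epsilon$ the sign of $x-\mu$, let
\[
Z=\epsilon(W-\mu),\qquad s=\mu-\epsilon a\qquad\mbox{and}\qquad r_a=\frac{a}{E(Z+a)_+}.
\]
Then $s\ge0$, and $0<r_a\le1$ because $EZ=0$. Let $\xi$ be Bernoulli$(r_a)$, independent of $W$, and define
\[
Y_a=s+\epsilon\,\xi\,(Z+a)_+ .
\]
Thus $Y_a=s$ when $\xi=0$. When $\xi=1$ we have $Y_a=\max(W,s)$ if $x>\mu$, and $Y_a=\min(W,s)$ if $x<\mu$. In particular $Y_a$ is nonnegative and bounded, with mean $s+\epsilon a=\mu$.

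We check that $Y_a$ has the required coupling. If $x>\mu$, then (\ref{U}) holds for $Y_a$ when $y\le s$, since its right hand side is then $\mu$. For $y>s$, applying (\ref{U}) to $W$ gives
\[
E[Y_a;Y_a\ge y]=r_aE[W;W\ge y]\le\mu r_aP(W\ge y-1)\le\mu P(Y_a\ge y-1).
\]
If $x<\mu$, then (\ref{L}) holds for $Y_a$ when $y+1\ge s$, since its left hand side is then $\mu$. For $y+1<s$,
\[
E[Y_a;Y_a\le y+1]=r_aE[W;W\le y+1]\ge\mu r_aP(W\le y)=\mu P(Y_a\le y).
\]
So in both cases $Y_a^s$ is stochastically dominated by $Y_a+1$. As a size biased variable always dominates the original, the quantile coupling satisfies $Y_a\le Y_a^s\le Y_a+1$, as in \cite[Section 7]{AB}.

The tail probability of $Y_a$ is $q_a=r_a/S$, and its variance $V(a)$ satisfies
\begin{equation}\label{equality}
V(a)+a^2=E(Y_a-s)^2=r_aE(Z+a)_+^2=q_a\sum_{k\ge0}w_k(d+a-k)_+^2 .
\end{equation}
For the last equality when $x>\mu$, note that the term $k=n$ vanishes on both sides because $a\le\mu$.

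By (\ref{equality}) the function $V$ is continuous, and $V(a)\to0$ as $a\downarrow0$ since $r_a\le aS/d$. If $x>\mu$ then $Y_\mu=W$, so $V(\mu)=v$. If $x<\mu$ then, as $a\to\infty$,
\[
r_a=\frac1{E(1+Z/a)_+}\to1\quad\mbox{and}\quad V(a)\ge r_aE\big[\max(Z,-a)^2\big]\to v .
\]
In either case there is an $a$ with $V(a)=\sigma^2$. For this $a$ we have $q_a\ge\Psi$ by (\ref{equality}), and $q_a\le\Psi$ by (\ref{main}).
\end{proof}

We now consider variances prescribed exactly in $(v,C\mu]$, an interval which is empty when $x=0$. The proof uses the solution of the Poisson Stein equation (see \cite{BHJ}), suitably extended off the integers.

\begin{proposition}\label{prop:exact}
Let $x/C$ be a positive integer, $x\ne\mu$, and let $v\le\sigma^2\le C\mu$. Let $q_N$ be the value of $q$ for $Y=CN$, where $N$ is Poisson with mean $\mu/C$. Among the variables in Theorem \ref{thm:main} whose variance is exactly $\sigma^2$, the maximum of $q$ is
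\[
q_N+\left(\frac1S-q_N\right)\frac{C\mu-\sigma^2}{C\mu-v}.
\]
\end{proposition}

\begin{proof}
For integers $k\ge1$ let
\[
\alpha_k=\frac{P(N<k)}{kP(N=k)}=\sum_{j\ge0}\binom{k-1}{j}\frac{j!}{\mu^{j+1}}\quad\mbox{and}\quad
\beta_k=\frac{P(N\ge k)}{kP(N=k)}=\sum_{j\ge0}\frac{\mu^j}{k(k+1)\cdots(k+j)}.
\]
The series show that both sequences are positive and convex, the first increasing and the second decreasing. Let $\ell=x$ if $x>\mu$ and $\ell=x+1$ if $x<\mu$. Put $f(k)=P(N\ge\ell)\alpha_k$ for $1\le k\le\ell$ and $f(k)=P(N<\ell)\beta_k$ for $k\ge\ell$, which agree at $k=\ell$, and put $f(0)=f(1)$. With $Tf(y)=yf(y)-\mu f(y+1)$, substitution gives
\[
Tf(k)=1(k\ge\ell)-P(N\ge\ell)\quad\mbox{for $k=0,1,\ldots$.}
\]
If $f$ is interpolated linearly on $[k,k+1]$ and on $[k+1,k+2]$, then for $0\le u\le1$
\begin{equation}\label{interp}
Tf(k+u)=(1-u)Tf(k)+uTf(k+1)-u(1-u)\big(f(k+1)-f(k)\big).
\end{equation}

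Suppose $x>\mu$. Interpolate linearly on $[\ell,\infty)$, and set $f(y)=f(\lfloor y\rfloor)$ on $[0,\ell)$. For $y\ge x$, (\ref{interp}) gives $Tf(y)\ge1-q_N$. For $y<x$ and $k=\lfloor y\rfloor$ we have $yf(y)\ge kf(k)$ and $f(y+1)\le f(k+1)$, so $Tf(y)\ge-q_N$. With $\kappa=f(x)-f(x+1)$, the function $f(y)+\kappa y$ is nondecreasing by the convexity of $\beta$. Therefore, by (\ref{var}),
\[
q-q_N\le ETf(Y)=\mu E[f(Y^s)-f(Y+1)]\le\kappa\mu E(Y+1-Y^s)=\kappa(\mu-\Var(Y)).
\]

Suppose $x<\mu$. Interpolate linearly on $[0,\ell]$, and set $f(y)=f(\lceil y\rceil)$ on $(\ell,\infty)$. For $y\le x$, (\ref{interp}) gives $-Tf(y)\ge1-q_N$. For $y>x$ and $k=\lceil y\rceil$ we have $yf(y)\le kf(k)$ and $f(y+1)=f(k+1)$, so $-Tf(y)\ge-q_N$. With $\kappa=f(x+1)-f(x)$, the function $\kappa y-f(y)$ is nondecreasing by the convexity of $\alpha$. Hence again
\[
q-q_N\le\mu E[f(Y+1)-f(Y^s)]\le\kappa(\mu-\Var(Y)).
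\]

In both cases equality holds throughout for $Y=W$, since $W$ is integer valued and either $W^s=W+1$ or $W^s=W=x$. Thus $\kappa=(1/S-q_N)/(\mu-v)$, proving the upper bound. It is attained by the mixture of the laws of $W$ and $N$ that has variance $\sigma^2$. Indeed, (\ref{U}) with $\lambda=\mu$ holds for both laws and is preserved by mixing.
\end{proof}

\section{Applications: bounded couplings}\label{sec:bounded}
Here we put the bounds in more familiar forms and measure the gain over (\ref{GG})--(\ref{product}).

\subsection{Bounds in closed form}
\begin{lemma}\label{lem:integral}
For $x>\lambda>0$ let
\[
R(x,\lambda)=1+(x-\lambda)\int_0^\infty\exp\left(\theta x-\frac{\lambda}{C}(e^{\theta C}-1)\right)d\theta .
\]
Then $S(x,\lambda)\ge R(x,\lambda)$, with equality when $x/C$ is an integer. If $x\ge C$ then
\[
R(x,\lambda)\ge\left(1+\frac{x-\lambda}{\sqrt{Cx}}\right)e^{I(x,\lambda)}.
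\]
\end{lemma}

\begin{proof}
Take $C=1$, and let $d=x-\lambda$ and $n=\lceil x\rceil$. By (\ref{weights}),
\[
S-1=d\sum_{i=0}^{n-1}\frac{(x-1)\cdots(x-i)}{\lambda^{i+1}}=d\int_0^\infty\sum_{i=0}^{n-1}\binom{x-1}{i}s^ie^{-\lambda s}ds .
\]
The last sum is a Taylor polynomial of $(1+s)^{x-1}$. Its Lagrange remainder has the sign of $\binom{x-1}{n}$, which is nonpositive, and zero for integer $x$. So $S-1\ge d\int_0^\infty(1+s)^{x-1}e^{-\lambda s}ds$, and substituting $1+s=e^\theta$ proves the first claim.

Let $H(\theta)=\exp(\theta x-\lambda(e^\theta-1))$ and $\theta_0=\log(x/\lambda)$, so that $H(\theta_0)=e^I$. Since $H(0)=1$ and $H'\le dH$ on $[0,\infty)$, we have $1+d\int_0^{\theta_0}H\ge e^I$. For $x\ge1$ and $u\ge0$, comparing power series shows $x(e^u-1-u)\le e^{\sqrt xu}-1-\sqrt xu$. Therefore
\[
\int_{\theta_0}^\infty H=e^I\int_0^\infty e^{-x(e^u-1-u)}du\ge\frac{e^I}{\sqrt x}\int_0^\infty e^ue^{-(e^u-1)}du=\frac{e^I}{\sqrt x}.
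\]
Combining the two ranges proves the second claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
We show that each right hand side is at least $1/S(x,\mu)$. For (\ref{up}) with $x\ge C$ this is Lemma \ref{lem:integral}. For all $C\ge x$ we have $S=x/\mu$, while the right hand side of (\ref{up}) increases with $C$. So the case $C>x$ follows from the case $C=x$.

Now take $C=1$ and $x<\mu$, and let $H(s)=(1-s)^xe^{\mu s}$. Expanding the exponential and evaluating the beta integrals gives
\[
S=1+d\sum_{i\ge0}\frac{\mu^i}{(x+1)\cdots(x+i+1)}=1+d\int_0^1H(s)ds .
\]
For $x=0$ this is $e^\mu=e^I$, as required. For $x>0$ let $s_0=1-x/\mu$. Again $H(s_0)=e^I$ and $H'\le dH$, so $1+d\int_0^{s_0}H\ge e^I$. Substituting $s=s_0+xu/\mu$ and using $(1-u)e^u\ge1-u^2$,
\[
\int_{s_0}^1H\ge\frac{xe^I}{\mu}\int_0^1(1-u^2)^xdu=\frac{xe^I}{\mu}\,\frac{\sqrt\pi\,\Gamma(x+1)}{2\,\Gamma(x+3/2)}\ge\frac{xe^I}{\mu\sqrt{2(x+1)}},
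\]
since $\Gamma(x+3/2)\le\sqrt{x+1}\,\Gamma(x+1)$ by log convexity. This proves (\ref{low}).

Finally let $x$ be an integer. For $k\ge1$, the weight $w_k$ equals $(d/x)P(N=x-k)/P(N=x)$ if $x>\mu$, and $(d/\mu)P(N=x+k)/P(N=x)$ if $x<\mu$. Summing, and using $kP(N=k)=\mu P(N=k-1)$, we obtain respectively
\[
S=\frac{E(x-N)_+}{xP(N=x)}\quad\mbox{and}\quad S=\frac{E(N-x)_+}{\mu P(N=x)}.
\]
Each numerator is at least $d$ by Jensen's inequality, which gives (\ref{point}).
\end{proof}

\subsection{The Gaussian regime}
For many counts $C$ is fixed while $\mu$ and $\sigma^2$ grow in proportion, so that $A=C\mu/\sigma^2$ converges and $B=C/(2\sigma)$ tends to zero. Let $\phi$ and $\Phi$ be the standard normal density and distribution function.

\begin{proposition}\label{prop:gauss}
Fix $t>0$ and let $x=\mu\pm\sigma t$. Suppose the parameters vary so that $A\to A_0\in[1,\infty)$ and $B\to0$, and let $z=t/\sqrt{A_0}$. Then the bounds (\ref{GG}), (\ref{chernoff}) and (\ref{product}) all tend to $e^{-z^2/2}$, while
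\begin{equation}\label{gauss}
\limsup\Psi\le\min\left\{\frac{\phi(z)}{\phi(z)+z\Phi(z)},\ \frac{\phi(z)}{A_0\,z\,(\Phi(z)-1/2)}\right\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $u_j=t-2Bj$, so that $(x\mp jC)/\mu=1\pm2Bu_j/A$. Fix $b>0$. Uniformly over those $k$ with $u_k\ge-b$, the logarithm of the product in (\ref{weights}) is
\[
\frac{2B}{A}\sum_{j=1}^ku_j+O(B)=\frac{t^2-u_k^2}{2A}+O(B).
\]
Choosing $k$ with $u_k=O(B)$ gives the limit of (\ref{product}). The limit of (\ref{GG}) is immediate, and that of (\ref{chernoff}) follows by Taylor expansion of $I$.

The factor preceding the product in (\ref{weights}) is $(2Bt/A)(1+O(B))$. So if we take $a=\sigma b$ in (\ref{main}), the terms with $k\ge1$ form a Riemann sum of mesh $2B$, and
\[
\limsup\Psi\le(1+b^2)\left((t+b)^2+\frac{t}{A_0}\int_{-b}^t(u+b)^2e^{(t^2-u^2)/(2A_0)}du\right)^{-1}.
\]
Letting $b\to\infty$ gives the first bound in (\ref{gauss}). Letting $b\to0$ and integrating by parts gives the second.
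\end{proof}

For large $z$, the ratio of $e^{-z^2/2}$ to the right hand side of (\ref{gauss}) is asymptotic to $\sqrt{2\pi}\,z\max(1,A_0/2)$.

\subsection{Runs, lightbulbs and urns}
Theorem \ref{thm:main} applies, for both tails, to each bounded coupling in \cite{GG}. We illustrate with three, taking the couplings and moments from that paper. They are the number of $2$-runs of heads in $n$ fair coin tosses arranged on a circle, the number of bulbs lit at the end of the lightbulb process with $n$ even, and the number of non-isolated balls when $n$ balls are thrown uniformly into $n$ urns. The last two columns compare the limiting bounds as $n\to\infty$, at distance $3\sqrt{C\mu}$ from the mean.
\begin{center}
\begin{tabular}{l|cccc|cc}
&$C$&$\lim\mu/n$&$\lim\sigma^2/n$&$A_0$&(\ref{GG})--(\ref{product})&(\ref{gauss})\\ \hline
$2$-runs&3&$1/4$&$5/16$&$12/5$&0.0111&0.00124\\
lightbulbs&2&$1/2$&$1/4$&$4$&0.0111&0.00075\\
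urns&2&$1-e^{-1}$&$e^{-1}-e^{-2}$&$2e$&0.0111&0.00055
\end{tabular}
\end{center}
Arguments using more of the structure of a particular model may of course do better.

\section{Applications: unbounded couplings}\label{sec:unbounded}
In this section $Y$ is nonnegative with mean $\mu\in(0,\infty)$, the pair $(Y,Y^s)$ is a size biased coupling, and $p\in(0,1]$.

\subsection{Couplings bounded with probability $p$}
The hypotheses of the next theorem are the $(C,p)$-boundedness conditions of \cite[Section 3]{CGJ}, where the tails are bounded by $e^{-I(x,\mu/p)}$ and $e^{-I(x,p\mu)}$, respectively.

\begin{theorem}\label{thm:p}
If $P(Y^s\le Y+C\,|\,Y^s\ge y)\ge p$ for every $y$ for which it is defined, then
\begin{equation}\label{pup}
P(Y\ge x)\le\frac{p}{S(x,\mu/p)}\quad\mbox{for all $x>\mu/p$.}
\end{equation}
If $P(Y^s\le Y+C\,|\,Y\le y)\ge p$ for every $y$ for which it is defined, then
\begin{equation}\label{plow}
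P(Y\le x)\le\frac{1}{S(x,p\mu)}\quad\mbox{for all $0\le x<p\mu$.}
\end{equation}
For every $\mu,C,p$ and $x$, neither bound can be replaced by a smaller number.
\end{theorem}

\begin{proof}
Take $C=1$. The first hypothesis gives $pP(Y^s\ge y)\le P(Y\ge y-1)$, which is (\ref{U}) with $\lambda=\mu/p$. Lemma \ref{lem:compare} then yields $\mu\ge\lambda S(x,\lambda)P(Y\ge x)$, proving (\ref{pup}). The second hypothesis gives $pP(Y\le y)\le P(Y^s\le y+1)$, which is (\ref{L}) with $\lambda=p\mu$. Letting $k\to\infty$ in Lemma \ref{lem:compare} proves (\ref{plow}).

For optimality, let $(W,W^s)$ be the coupling of Lemma \ref{lem:W} with the relevant $\lambda$ as its mean, and let $\eta$ be an independent Bernoulli$(p)$ variable. For the upper tail take $Y=\eta W$ and $Y^s=W^s$. This is a size biased coupling, $EY=\mu$, and $Y^s\le Y+1$ on the event $\{\eta=1\}$, which is independent of $Y^s$. Equality holds in (\ref{pup}).

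For the lower tail let $\delta\in(0,1)$, let $\xi$ be Bernoulli$(1-\delta)$ and independent of the other variables, and define $L>0$ by $(1-\delta)\lambda+\delta L=\mu$. Put
\[
Y=\xi W+(1-\xi)L\quad\mbox{and}\quad Y^s=\xi\eta W^s+(1-\xi\eta)L .
\]
Then $EY=\mu$. Size biasing the mixture $Y$ gives weight $(1-\delta)\lambda/\mu=(1-\delta)p$ to the law of $W^s$ and the remaining weight to $L$, so $Y^s$ has the correct law. Moreover $Y^s\le Y+1$ on $\{\eta=1\}$, which is independent of $Y$. Since $P(Y\le x)\ge(1-\delta)/S(x,\lambda)$ and $\delta$ is arbitrary, (\ref{plow}) cannot be improved.
\end{proof}

\subsection{Increments with exponential moments}
The quantity $R$ of Lemma \ref{lem:integral} has an analogue whenever the increment has a bounded conditional moment generating function. The resulting inequality integrates over $\theta$ where the Chernoff bound optimizes. Test functions of the kind used in the proof also occur in first passage problems for Ornstein--Uhlenbeck processes \cite{Nov}.

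\begin{theorem}\label{thm:mgf}
Let $G$ be an event with $P(G\,|\,Y^s)\ge p$, and let $D=(Y^s-Y)_+1_G$ and $\lambda=\mu/p$. Suppose that $E(e^{\theta D}\,|\,Y)\le m(\theta)$ for all $\theta\in[0,\gamma)$, where $\gamma\in(0,\infty]$ and $m$ is continuous, and set $\psi(\theta)=\lambda\int_0^\theta m(u)du$. Then for all $x>\lambda$,
\begin{equation}\label{mgf}
P(Y\ge x)\le\left(1+(x-\lambda)\int_0^\gamma e^{\theta x-\psi(\theta)}d\theta\right)^{-1}\le\inf_{0\le\theta<\gamma}e^{\psi(\theta)-\theta x}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $b\in(0,\gamma)$, and let $f(y)=\int_0^be^{\theta y-\psi(\theta)}d\theta$ and $g(y)=f(\min(y,x))$. As $g$ is nonnegative, bounded and nondecreasing,
\[
E[Yg(Y)]=\mu Eg(Y^s)\le\lambda E[g(Y^s)1_G]\le\lambda Eg(Y+D).
\]
So $X=Yg(Y)-\lambda g(Y+D)$ has $EX\le0$. On $\{Y\ge x\}$ we have $X\ge(x-\lambda)f(x)$. On $\{Y<x\}$ we have $X\ge Yf(Y)-\lambda f(Y+D)$, so by Tonelli's theorem and the bound on $E(e^{\theta D}|Y)$,
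\[
E[X;Y<x]\ge E\left[\int_0^b(Y-\psi'(\theta))e^{\theta Y-\psi(\theta)}d\theta;\,Y<x\right]=E\big[e^{bY-\psi(b)}-1;\,Y<x\big]\ge-P(Y<x).
\]
Hence $(x-\lambda)f(x)P(Y\ge x)\le1-P(Y\ge x)$, and letting $b\uparrow\gamma$ proves the first inequality.

For the second, $m\ge1$ implies that $H(\theta)=e^{\theta x-\psi(\theta)}$ satisfies $H'\le(x-\lambda)H$. Thus $H(\theta)\le1+(x-\lambda)\int_0^\gamma H$ for all $\theta\in[0,\gamma)$.
\end{proof}

When $p=1$, $Y^s\le Y+C$, $m(\theta)=e^{\theta C}$ and $x/C$ is an integer, the first bound in (\ref{mgf}) with $\gamma=\infty$ is $1/S(x,\mu)$ and so is attained. We do not claim that it is optimal for every $m$.

\begin{corollary}\label{cor:bennett}
With $G$ and $D$ as in Theorem \ref{thm:mgf}, suppose that $D\le C$ and $E(D\,|\,Y)\le\tau^2/\mu$ for some $\tau>0$. Let $\nu=\tau^2/p$ and $h(u)=(1+u)\log(1+u)-u$. Then for all $t>0$ with $\nu+Ct\ge C^2$,
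\[
P\left(Y\ge\frac{\mu}{p}+t\right)\le\left(1+\frac{t}{\sqrt{\nu+Ct}}\right)^{-1}\exp\left(-\frac{\nu}{C^2}\,h\Big(\frac{Ct}{\nu}\Big)\right).
\]
\end{corollary}

\begin{proof}
By convexity $e^{\theta D}\le1+D(e^{\theta C}-1)/C$, so Theorem \ref{thm:mgf} applies with $\gamma=\infty$ and $\psi(\theta)=\lambda\theta+\nu C^{-2}(e^{\theta C}-1-\theta C)$. At $x=\lambda+t$ the first bound in (\ref{mgf}) equals $1/R(\nu/C+t,\nu/C)$. Now apply Lemma \ref{lem:integral}.
\end{proof}

Without its first factor, this is the Bennett type upper tail bound of \cite[Section 3]{CGJ}.

Theorem \ref{thm:mgf} also covers the infinitely divisible distributions considered in \cite{GG}. For these $Y^s=Y+D$ with $D\ge0$ independent of $Y$. If $M(\theta)=Ee^{\theta Y}$ is finite for $\theta<\gamma$, then $M'(\theta)=\mu M(\theta)Ee^{\theta D}$ there. We may therefore take $p=1$ and $\psi=\log M$, and obtain
\[
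P(Y\ge x)\le\left(1+(x-\mu)\int_0^\gamma\frac{e^{\theta x}}{M(\theta)}\,d\theta\right)^{-1}\quad\mbox{for all $x>\mu$.}
\]
By (\ref{mgf}), this is at least as strong as the Chernoff bound computed from the exact moment generating function.

\end{document}
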